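\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]

\title[The Poisson boundary of triangular matrices: a short proof]{The Poisson boundary of triangular matrices over a number field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Schapira's theorem, which identifies the Poisson boundary of a random walk on invertible triangular matrices over a number field with a product of Bruhat cells. A row reduction shows that two paths with the same limit flags stay at sublinear distance. Maximality then follows by comparing the walk with a conditionally independent copy of itself. The proof uses neither exterior powers nor the multiplicative ergodic theorem, and it treats all number fields at once.
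\end{abstract}

\maketitle

\noindent \textbf{A.M.S. classification:} 60B15; 60J50; 28D20.

\section{Introduction}

The Poisson boundary of a random walk on a group records everything that can be learned about a path from its remote future. Equivalently, it is the space on which the bounded harmonic functions are represented. This note concerns the group of invertible upper triangular matrices over a number field $\K$. Under a logarithmic moment condition, its Poisson boundary is a product of Bruhat cells, one in the flag manifold of each completion of $\K$. The cells are determined by the drifts of the diagonal entries.

This is due to Brofferio \cite{Bro} for the affine group of $\Q$, and to Schapira \cite{Sch} in general. In \cite{Sch} the limit flags are obtained from exterior powers. They are used to build an approximation of the walk in an adelic group, and the error is controlled through identities between determinants. The passage from $\Q$ to $\K$ relies on Dirichlet's unit theorem. The simplest earlier argument that we know is that of Brofferio and Schapira \cite{BS}, which covers the whole of $GL_d(\Q)$. They apply the Oseledets--Raghunathan theorem to the walk and to its contragredient, and match the two resulting flags. They then count the rational matrices that are close to a ray at a finite set of places, and let this set grow. Their proof is written for $\Q$, and they refer to \cite{Bro,Sch} for the Bruhat cells.

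Our proof rests on two observations. First, at each place, a single row reduction brings the path within sublinear distance of its own diagonal part. This gives at once the limit flag, its Bruhat cell, and the only estimate on matrix products that we need. Second, there is no need to construct an approximation of the walk from its limit flags, because \emph{another path with the same limit flags} is already such an approximation. This second path lies in the group, and it has the same law as the first. Therefore all the places can be handled together by dominated convergence, and the entropy estimate takes one line. The only tools are the law of large numbers, martingale convergence, basic properties of entropy and the product formula.

Several ingredients are borrowed. The row reduction is a discrete form of Lyapunov's classical argument for the regularity of triangular systems (see \cite{BV} for triangular sequences and their relation to Oseledets' theorem). Kaimanovich \cite{Kai87} used a law of large numbers of the same kind for polycyclic groups. The length functions, and the characterization of a flag by sublinear tracking, are taken from \cite{BS}. Dominated convergence over the places is used in \cite{Sch} for the diagonal entries. Like the earlier proofs, ours ends with Kaimanovich's entropy criterion, and the comparison of two paths can be seen as a randomized form of his ray criterion \cite[Theorem 5.5]{Kai}. Everything that we need from these works is proved below.

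\section{Statement of results}

Let $\K$ be a number field and $V$ the set of its places, finite and archimedean. For $v\in V$, let $\K_v$ be the completion. If $v$ is finite, with residue field of cardinality $q$, we set $|t|_v=q^{-\operatorname{ord}_v(t)}$. If $v$ is real, $|\cdot|_v$ is the usual absolute value, and if $v$ is complex it is the square of the modulus. The product formula then reads $\prod_{v}|t|_v=1$ for $t\in\K^*$.

Fix $d\ge1$. For a field $F$, let $A(F)$ be the group of invertible upper triangular $d\times d$ matrices over $F$. Let $\mu$ be a probability measure on $A(\K)$ such that
\begin{equation}\label{moment}
\int_{A(\K)}\sum_{i\le j}\sum_{v\in V}\ln^+|a_{i,j}|_v\ d\mu(a)<\infty .
\end{equation}
The hypothesis of \cite{Sch} has $|\ln|a_{i,j}|_v|$ in place of $\ln^+|a_{i,j}|_v$, so it implies \eqref{moment}. Nothing is assumed about the support of $\mu$. Set
$$\phi_v(i):=\int_{A(\K)}\ln|a_{i,i}|_v\ d\mu(a).$$
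Let $w_v$ be the permutation of $\{1,\dots,d\}$ such that, for $i<j$, we have $w_v(i)>w_v(j)$ exactly when $\phi_v(i)\ge\phi_v(j)$. Let $B_v$ be the space of complete flags in $\K_v^d$, and $C_v(\mu)\subset B_v$ the Bruhat cell of $w_v$ (see Section \ref{secprelim}).

\begin{theo}[Schapira \cite{Sch}]\label{main}
Assume \eqref{moment}, and let $\mathbf B:=\prod_{v\in V}B_v$. There is a probability measure $\nu$ on $\mathbf B$, giving full mass to $\prod_{v\in V}C_v(\mu)$, such that $(\mathbf B,\nu)$ is the Poisson boundary of $(A(\K),\mu)$.
\end{theo}

For a vector or a matrix, $|\cdot|_v$ denotes the maximum over the entries. Let $\|a\|_v:=\sup_{\xi\ne0}|a\xi|_v/|\xi|_v$, and define
$$\ell_v(a):=\ln^+\|a\|_v+\ln^+\|a^{-1}\|_v\quad\text{on }A(\K_v),
\qquad \ell:=\sum_{v\in V}\ell_v\quad\text{on }A(\K).$$
These lengths are subadditive and invariant under inversion. We write $\bx=(x_n)_{n\ge0}$ for a path of the random walk of law $\mu$, and $H$ for entropy. The proof consists of three propositions, whose terminology is recalled in the next section.

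\begin{prop}\label{prop1}
There are a boundary map $Z=(Z_v)_{v\in V}$ with values in $\prod_vC_v(\mu)\subset\mathbf B$, and a set of paths $\Omega_0$ of probability one, such that for all $\bx,\bx'\in\Omega_0$ and all $v\in V$,
$$Z_v(\bx)=Z_v(\bx')\iff \ell_v(x_n^{-1}x'_n)=o(n).$$
\end{prop}

\begin{prop}\label{prop2}
There is a constant $C=C(\K,d)$ such that every random element $X$ of $A(\K)$ satisfies $H(X)\le C(1+\E\,\ell(X))$. In particular $\mu$ has finite entropy.
\end{prop}

\begin{prop}\label{prop3}
We have $H(x_n\mid Z)=o(n)$.
\end{prop}

Theorem \ref{main} follows, with $\nu$ the law of $Z$, from the entropy criterion of \cite[Section 4]{Kai}. We use it in the averaged form stated in \cite[Section 2]{LP}.

\begin{theo}[Kaimanovich]\label{criterion}
Let $\mu$ be a probability measure of finite entropy on a countable group $G$. Let $Z$ be a boundary map with values in a $G$-space $B$, and let $\nu$ be its law. If $H(x_n\mid Z)=o(n)$, then $(B,\nu)$ is the Poisson boundary of $(G,\mu)$.
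\end{theo}

The three propositions are proved in Sections \ref{secone}, \ref{sectwo} and \ref{secthree}. For completeness, the appendix contains a proof of Theorem \ref{criterion}.

\section{Preliminaries}\label{secprelim}

\noindent\textbf{Random walk and boundaries:}
Let $G$ be a countable group and $g_1,g_2,\dots$ independent elements of law $\mu$. The random walk is $x_n=g_1\cdots g_n$, with $x_0$ the identity, and $\pp$ is the law of $\bx=(x_n)_{n\ge0}$. Put $\theta\bx:=(x_1^{-1}x_{n+1})_{n\ge0}$. The path $\theta^n\bx$ has law $\pp$ and is independent of $\gamma_n:=(g_1,\dots,g_n)$.

Let $B$ be a locally compact second countable $G$-space. A probability measure $\nu$ on $B$ makes it a \emph{$\mu$-boundary} if $\sum_g\mu(g)\,g\nu=\nu$ and $x_n\nu$ converges a.s.\ to a Dirac mass. The \emph{Poisson boundary} is the $\mu$-boundary of which all the others are equivariant measurable quotients. Equivariance is meant almost everywhere, under the semigroup generated by the support of $\mu$.

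A \emph{boundary map} is a measurable function $Z$ of the path, with values in $B$, such that $Z(\bx)=g_1Z(\theta\bx)$ a.s. By iteration,
\begin{equation}\label{equiv}
Z(\bx)=x_nZ(\theta^n\bx)\quad\text{a.s.}
\end{equation}
The law $\nu$ of a boundary map makes $B$ a $\mu$-boundary. Indeed, the case $n=1$ gives $\sum_g\mu(g)\,g\nu=\nu$, and for $f\in C_c(B)$ we have $x_n\nu(f)=\E[f(Z)\mid\gamma_n]\to f(Z)$ a.s. Conversely, on any $\mu$-boundary the relation $\lim x_n\nu=\delta_Z$ defines a boundary map of law $\nu$.

\medskip\noindent\textbf{Entropy:}
For a discrete random variable $X$ of law $p$, we set $H(X)=-\sum_a p(a)\ln p(a)$. For any random variable $Y$, $H(X\mid Y)$ is the expected entropy of the conditional law of $X$ given $Y$. It does not change if $X$ is transformed by a bijection depending on $Y$. If $H(X)<\infty$, then
$$H(X\mid Y,Y')\le H(X\mid Y)\le H(X),$$
and the first inequality is an equality exactly when $X$ and $Y'$ are independent given $Y$.

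\medskip\noindent\textbf{Bruhat cells:}
The Bruhat cells are the orbits of $A(\K_v)$ in $B_v$. The cell $C_v(\mu)$ is the orbit of the flag $f_v$ formed by the subspaces
$$\operatorname{span}\{e_i : w_v(i)\ge k\},\qquad 1\le k\le d,$$
where $(e_i)$ is the canonical basis. In the notation of \cite{Sch} it is $Aw\overline A/\overline A$, where $\overline A$ is the lower triangular group and the matrix $w$ sends $e_{w_v(i)}$ to $e_i$. An invertible matrix fixes $f_v$ exactly when its $(i,j)$ entry vanishes whenever $w_v(i)<w_v(j)$. Thus for $a\in A(\K_v)$,
\begin{equation}\label{stab}
af_v=f_v\iff a_{i,j}=0\ \text{ whenever }\phi_v(i)<\phi_v(j).
\end{equation}

\medskip\noindent\textbf{Heights:}
For $t\in\K$ let $h(t):=\sum_v\ln^+|t|_v$. With $\kappa=[\K:\Q]\ln2$, we have
\begin{equation}\label{height}
h(st)\le h(s)+h(t),\qquad h(s\pm t)\le h(s)+h(t)+\kappa,\qquad h(1/t)=h(t).
\end{equation}
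The two inequalities are checked place by place, and the equality (for $t\neq0$) is the product formula.

We also have $|a|_v\le\|a\|_v\le d^2|a|_v$, and $\|a\|_v=|a|_v$ when $v$ is finite. The entries of $a^{-1}$ are fixed polynomials with integer coefficients in the $a_{i,j}$ and the $1/a_{i,i}$. So \eqref{height} gives a constant $C_0$ such that, for all $a\in A(\K)$,
\begin{equation}\label{compare}
\max_{i\le j}h(a_{i,j})\le\ell(a)\le C_0\Big(1+\sum_{i\le j}h(a_{i,j})\Big).
\end{equation}
Hence \eqref{moment} is equivalent to
\begin{equation}\label{firstmoment}
\E\,\ell(g_1)=\sum_{v\in V}\E\,\ell_v(g_1)<\infty.
\end{equation}
Since $|\ln|a_{i,i}|_v|\le\ell_v(a)$, the drifts $\phi_v(i)$ are well defined and finite.

\section{Proof of Proposition \ref{prop1}}\label{secone}

Fix a place $v$ and write $\phi=\phi_v$. For two sequences in $A(\K_v)$, write $x_n\sim x'_n$ if $\ell_v(x_n^{-1}x'_n)=o(n)$. This is an equivalence relation, and it is preserved by left multiplication by a fixed matrix. Call a sequence $(x_n)$ in $A(\K_v)$, with increments $g_n=x_{n-1}^{-1}x_n$, \emph{regular} if
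$$\ell_v(g_n)=o(n)\qquad\text{and}\qquad \frac1n\ln|(x_n)_{i,i}|_v\to\phi(i)\quad\text{for all } i.$$
By \eqref{firstmoment} and the law of large numbers, almost every path is regular. Fix a sequence of diagonal matrices $D_n\in A(\K_v)$ with $\frac1n\ln|(D_n)_{i,i}|_v\to\phi(i)$ for all $i$, for instance the diagonal part of one regular path.

The \emph{rate} of a sequence of scalars or matrices is $\chi(s_n):=\limsup\frac1n\ln|s_n|_v$. For sequences of rate less than $+\infty$, the rate of a sum is at most the maximum of the rates, and the rate of a product is at most their sum. Moreover $\ell_v(t_n)=o(n)$ if and only if $\chi(t_n)\le0$ and $\chi(t_n^{-1})\le0$. Finally, for a scalar sequence and $\lambda\in\R$,
\begin{equation}\label{sum}
\chi(s_n-s_{n-1})\le\lambda\ \Longrightarrow\ \chi(c+s_n)\le\lambda,
\quad\text{where } c=\begin{cases}0&\text{if }\lambda\ge0,\\ -\lim s_n&\text{if }\lambda<0.\end{cases}
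\end{equation}
This follows, together with the existence of the limit, by comparing the partial sums or the tails of $\sum(s_n-s_{n-1})$ with those of a geometric series. (At every place, $|\cdot|_v^{1/2}$ satisfies the triangle inequality.)

\begin{lem}\label{reduction}
For every regular sequence $(x_n)$ there is $z\in A(\K_v)$, depending measurably on the sequence, such that $x_n\sim zD_n$.
\end{lem}

\begin{proof}
Fix $i$. We look for a row vector $\xi=(0,\dots,0,1,\xi_{i+1},\dots,\xi_d)$, with the $1$ in position $i$, such that all the coordinates
$$y_n(j)=\sum_{l\le j}\xi_l\,(x_n)_{l,j}$$
of $y_n:=\xi x_n$ have rate at most $\phi(i)$. This holds for $j\le i$, because $y_n(j)$ is then $0$ or $(x_n)_{i,i}$.

Let $j>i$, and suppose that the $\xi_l$ with $l<j$ have been chosen so that the bound holds for the first $j-1$ coordinates. These coordinates do not involve the remaining unknowns. We have
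$$\frac{y_n(j)}{(x_n)_{j,j}}=\xi_j+s_n,$$
where $s_n$ involves only the $\xi_l$ already chosen. Divide the $j$-th coordinate of the identity $y_n=y_{n-1}g_n$ by $(x_n)_{j,j}=(x_{n-1})_{j,j}(g_n)_{j,j}$. This gives
$$s_n-s_{n-1}=\frac1{(x_n)_{j,j}}\sum_{l<j}y_{n-1}(l)\,(g_n)_{l,j},$$
which has rate at most $\phi(i)-\phi(j)$. Take for $\xi_j$ the constant $c$ of \eqref{sum}, with $\lambda=\phi(i)-\phi(j)$. Then $\chi(\xi_j+s_n)\le\phi(i)-\phi(j)$, so $\chi(y_n(j))\le\phi(i)$. This completes the construction of $\xi$.

The rows obtained for $i=1,\dots,d$ form a unipotent matrix $u\in A(\K_v)$. It depends measurably on $(x_n)$, since it is defined by rational operations and limits. Let $\delta_n$ be the diagonal part of $x_n$. The matrices $t_n:=\delta_n^{-1}ux_n$ are unipotent, and $\chi(t_n)\le0$ by construction. Hence $t_n^{-1}=\sum_{m=0}^{d-1}(\mathrm{Id}-t_n)^m$ also has rate at most $0$. Thus $ux_n\sim\delta_n\sim D_n$, and we take $z=u^{-1}$.
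\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop1}:}
Let $a\in A(\K_v)$. If $a_{i,j}\ne0$, the $(i,j)$ entry of $D_n^{-1}aD_n$ has rate $\phi(j)-\phi(i)$. So by \eqref{stab}, $\chi(D_n^{-1}aD_n)\le0$ if and only if $a$ fixes $f_v$. Applying this to $z^{-1}z'$ and to its inverse, we get for all $z,z'\in A(\K_v)$
$$zD_n\sim z'D_n\iff zf_v=z'f_v.$$
By Lemma \ref{reduction}, we can therefore define a measurable map on regular sequences by
$$Z_v(\bx):=zf_v\in C_v(\mu),\quad\text{for any } z\in A(\K_v)\text{ such that } x_n\sim zD_n.$$
It satisfies $Z_v(a\bx)=aZ_v(\bx)$ for $a\in A(\K_v)$, and $Z_v(\bx)=Z_v(\bx')$ if and only if $x_n\sim x'_n$. If a path $\bx$ is regular, then so is $\theta\bx$, and $g_1(\theta\bx)_n=x_{n+1}\sim x_n$. Hence $Z_v(\bx)=g_1Z_v(\theta\bx)$.

Since $V$ is countable, the set $\Omega_0$ of paths that are regular at every place has probability one. The map $Z=(Z_v)_{v\in V}$, extended by a constant outside $\Omega_0$, has the required properties. \hfill$\square$

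\section{Counting by height and proof of Proposition \ref{prop2}}\label{sectwo}

The proposition is a quantitative form of Derriennic's criterion for finite entropy \cite{Der}. We first count the numbers of height at most $R\ge0$, by Liouville's separation argument.

Fix a finite place $v$, with residue field of cardinality $q$. Let $m$ be the least integer such that $q^m>e^{2R+\kappa}$. For $t\in\K^*$ we have $e^{-h(t)}\le|t|_v\le e^{h(t)}$, because $h(1/t)=h(t)$. So the numbers of height at most $R$ lie in the additive group $\{t\in\K_v:|t|_v\le q^m\}$. By \eqref{height}, two distinct such numbers satisfy
$$|s-t|_v\ge e^{-2R-\kappa}>q^{-m},$$
so they lie in different cosets of the subgroup $\{t\in\K_v:|t|_v\le q^{-m}\}$. There are therefore at most $q^{2m}\le q^2e^{4R+2\kappa}$ of them.

By \eqref{compare}, the number of $a\in A(\K)$ with $\ell(a)\le R$ is thus $O(e^{4d^2R})$. Setting $\beta=4d^2+1$, we obtain
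$$M:=\sum_{a\in A(\K)}e^{-\beta\ell(a)}<\infty.$$
Let $p$ be the law of $X$. The inequality $\ln r\le r$, with $r=e^{-\beta\ell(a)}/p(a)$, gives
$$-p(a)\ln p(a)\le\beta\,p(a)\ell(a)+e^{-\beta\ell(a)}.$$
Summing over $a$, we get $H(X)\le\beta\,\E\,\ell(X)+M$. By \eqref{firstmoment}, this is finite for $X=g_1$. \hfill$\square$

\section{Proof of Proposition \ref{prop3}}\label{secthree}

Let $\nu$ be the law of $Z$, and $\pp^b$ the conditional law of the path given $Z=b$. Draw a pair of paths $(\bx,\bx')$ with law
$$\int_{\mathbf B}\pp^b\otimes\pp^b\ d\nu(b).$$
Each of the two paths has law $\pp$. Almost surely $Z(\bx)=Z(\bx')$, and the paths are independent given this common value, which we still call $Z$.

By Proposition \ref{prop1}, $\ell_v(x_n^{-1}x'_n)/n\to0$ a.s.\ for every $v$. By subadditivity,
$$\frac1n\,\ell_v(x_n^{-1}x'_n)\le\frac1n\sum_{k=1}^n\ell_v(g_k)+\frac1n\sum_{k=1}^n\ell_v(g'_k),$$
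where the $g'_k$ are the increments of $\bx'$. Each average on the right converges in $L^1$, by the law of large numbers. So the left side is uniformly integrable, and its expectation tends to $0$. This expectation is also at most $2\,\E\,\ell_v(g_1)$, which is summable over $v$ by \eqref{firstmoment}. Dominated convergence for the sum over $v$ now gives
$$\E\,\ell(x_n^{-1}x'_n)=o(n).$$
Using conditional independence and then Proposition \ref{prop2}, we conclude that
$$H(x'_n\mid Z)=H(x'_n\mid Z,x_n)=H(x_n^{-1}x'_n\mid Z,x_n)\le H(x_n^{-1}x'_n)=o(n).$$
Since $(x'_n,Z)$ and $(x_n,Z)$ have the same law, this proves Proposition \ref{prop3}, and with it Theorem \ref{main}. \hfill$\square$

\section{Appendix}

\noindent\textbf{Proof of Theorem \ref{criterion}:}
This is the argument of Kaimanovich and Vershik \cite{KV}, carried out conditionally on $Z$. For $X$ and $Y$ of finite entropy, let
$$I(X;Y\mid Z):=H(X\mid Z)-H(X\mid Y,Z)\ge0.$$
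By the chain rule this quantity is symmetric in $X$ and $Y$. Put $\eta_n:=H(x_n\mid Z)$, so that $\eta_0=0$ and $\eta_n\le nH(g_1)<\infty$.

Let $Y$ be the indicator of a tail event: for every $n$, it is a.s.\ equal to a function of $(x_m)_{m\ge n}$. Fix $k\ge1$ and let $n\ge k$. Both $Y$ and, by \eqref{equiv}, $Z$ are functions of $(x_n,\theta^n\bx)$. Since $\theta^n\bx$ is independent of $(\gamma_k,x_n)$,
$$H(\gamma_k\mid Y,Z)\ge H(\gamma_k\mid x_n,\theta^n\bx)=H(\gamma_k\mid x_n)\ge H(\gamma_k\mid x_n,Z).$$
By \eqref{equiv} again, and because $\theta^k\bx$ has law $\pp$ and is independent of $\gamma_k$,
$$H(x_n\mid\gamma_k,Z)=H\big(x_k^{-1}x_n\mid\gamma_k,Z(\theta^k\bx)\big)=\eta_{n-k}.$$
Together these two relations give
$$I(\gamma_k;Y\mid Z)\le I(\gamma_k;x_n\mid Z)=\eta_n-\eta_{n-k}.$$
Summing over $n=k,2k,\dots,Nk$, we get $N\,I(\gamma_k;Y\mid Z)\le\eta_{Nk}=o(N)$. So $Y$ and $\gamma_k$ are independent given $Z$, for every $k$. By martingale convergence,
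$$\E[Y\mid Z]=\E[Y\mid Z,\gamma_k]\to Y\quad\text{a.s., as }k\to\infty.$$
Thus every tail event belongs to $\sigma(Z)$, up to a null set.

Now let $Z'$ be the boundary map of any other $\mu$-boundary. By \eqref{equiv}, the events determined by $Z'$ are tail events. Hence $Z'=\pi(Z)$ a.s.\ for some measurable map $\pi$. Applying \eqref{equiv} to both $Z$ and $Z'$, we find that $\pi(gb)=g\pi(b)$ for $\nu$-almost every $b$, whenever $\pp(x_n=g)>0$ for some $n$. So every $\mu$-boundary is an equivariant quotient of $(B,\nu)$. \hfill$\square$

\end{document}
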